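\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\title{Splitting Ext over Leibniz algebras by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\glie}{{\g_{\mathrm{Lie}}}}
\newcommand{\Leib}{\mathsf{Leib}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\leibmod}{\mathrm{Mod}^{\Leib}_{\g}}
\newcommand{\liemod}{\mathrm{Mod}^{\Lie}_{\glie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{Id}}
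\newcommand{\sym}{^{\mathrm{s}}}
\newcommand{\asym}{^{\mathrm{a}}}
\newcommand{\res}{^{\downarrow}}
\newcommand{\E}{\mathscr{E}}

\begin{document}

\begin{abstract}
A short proof is given of Powell's splitting theorem for Ext between two symmetric, or two antisymmetric, modules over a Leibniz algebra. The two extensions in that theorem are shown to be the left and right adjoints of the functor that forgets the left action. The theorem and its analogue for Tor then follow formally.
\end{abstract}

\maketitle

\section{Introduction}

A module over a right Leibniz algebra $\g$ carries two actions of $\g$, one on each side. The right action factors through the largest Lie quotient $\glie$, so forgetting the left action defines a functor
\[
(-)\res : \leibmod \longrightarrow \liemod
\]
from $\g$-modules to right $\glie$-modules. This functor has two evident sections. A right $\glie$-module $N$ underlies a \emph{symmetric} $\g$-module $N\sym$, in which $xn=-nx$, and an \emph{antisymmetric} one $N\asym$, in which $xn=0$.

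The Ext groups between such modules were studied by Loday and Pirashvili \cite{LP96} for simple Lie algebras, and by Mugniery and Wagemann \cite{MW} for simple Leibniz algebras. Feldvoss and Wagemann \cite[Lemma 1.4(b)]{FW} expressed Leibniz cohomology with antisymmetric coefficients in terms of that with symmetric coefficients. Powell \cite{P} then proved a general splitting theorem. It involves two natural extensions of $\g$-modules, the second of which goes back to \cite{LP96}:
\begin{gather}
0 \longrightarrow (N\otimes \g\res)\asym \longrightarrow \E_l(N) \xrightarrow{\ \pi\ } N\sym \longrightarrow 0,
\label{eq:El}
\\
0 \longrightarrow N\asym \xrightarrow{\ \iota\ } \E_r(N) \longrightarrow \Hom_\kk(\g\res,N)\sym \longrightarrow 0.
\label{eq:Er}
\end{gather}
Here $\g\res$ is $\g$ acted on by right multiplication. The purpose of this note is to give an elementary proof of Powell's theorem \cite[Theorem 1]{P}:

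\begin{THM}
\label{THM:ext}
(Theorem \ref{thm:ext}.)
Let $\g$ be a Leibniz algebra over a field $\kk$, and let $N_1$, $N_2$ be right $\glie$-modules. There are natural isomorphisms
\begin{align*}
\Ext^*_{\leibmod}(N_1\sym,N_2\sym)
&\cong \Ext^*_{\liemod}(N_1,N_2)\oplus \Ext^{*-1}_{\leibmod}((N_1\otimes\g\res)\asym,N_2\sym),
\\
\Ext^*_{\leibmod}(N_1\asym,N_2\asym)
&\cong \Ext^*_{\liemod}(N_1,N_2)\oplus \Ext^{*-1}_{\leibmod}(N_1\asym,\Hom_\kk(\g\res,N_2)\sym).
\end{align*}
The second summands are embedded by Yoneda product with $[\E_l(N_1)]$ and $[\E_r(N_2)]$ respectively.
\end{THM}

The proof rests on one observation, which is read off from the module axioms:

\begin{THM}
\label{THM:adj}
(Theorem \ref{thm:adj}.)
The functor $(-)\res$ has left adjoint $\E_l$ and right adjoint $\E_r$.
\end{THM}

All three functors are exact, so the adjunctions pass to Ext. In the long exact sequences of \eqref{eq:El} and \eqref{eq:Er}, the maps induced by $\pi$ and $\iota$ thereby become the maps induced by $(-)\res$. These are split by $(-)\sym$ and $(-)\asym$, which gives Theorem \ref{THM:ext}. The first adjunction also yields the splitting of Tor in \cite[Theorem 2]{P}; see Theorem \ref{thm:tor}.

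The only earlier proof of Theorem \ref{THM:ext} known to the author is that of \cite{P}. It uses adjoints of $(-)\sym$ and $(-)\asym$ instead. Those adjoints are not exact in general, and the work lies in showing that their higher derived functors vanish on $\E_l(N)$ and $\E_r(N)$ respectively \cite[Propositions 7.4 and 7.6]{P}. For $\E_l$, this uses the structure theorem for the enveloping algebra $UL(\g)$ \cite[Proposition 2.4]{LP93} and dimension shifting. For $\E_r$, it uses the free resolution of \cite[Theorem 3.4]{LP93} and the cochain calculation of \cite[Lemma 1.4(b)]{FW}. Two Grothendieck spectral sequences then lead back to Ext. The present proof needs none of these ingredients.

The extensions themselves, and the final step of splitting their long exact sequences, are taken from \cite{LP96,P}. The closest precursor of Theorem \ref{THM:adj} is the isomorphism $\E_l(U(\glie))\cong UL(\g)$ of \cite[Lemma 7.3]{P}, which amounts to the first adjunction for the free module of rank one. The contribution of this note is to establish both universal properties directly and to use them in place of the derived functor calculations.

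\subsection{Conventions and Notation}
\label{subsect:conv}

The ground field $\kk$ is arbitrary, $\otimes$ means $\otimes_\kk$, and no finiteness hypothesis is imposed. Ext groups in $\leibmod$ and $\liemod$ are written $\Ext_\Leib$ and $\Ext_\Lie$; they are zero in negative degrees. Ext is described by Yoneda extensions, and $\circ$ denotes the Yoneda product. The following standard facts, valid in abelian categories, are used (see \cite[Chapters III and XII]{ML}).
\begin{enumerate}
\item[(i)]
An exact functor induces additive maps on Ext that respect $\circ$.
\item[(ii)]
Suppose given a morphism from an extension representing $\xi\in\Ext^i(X,Y)$ to one representing $\xi'\in\Ext^i(X',Y')$, with end components $a:X\to X'$ and $b:Y\to Y'$. Then $b\circ\xi=\xi'\circ a$.
\item[(iii)]
A short exact sequence in either variable induces a long exact sequence of Ext groups, whose connecting maps are the Yoneda products with its class.
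\end{enumerate}

\section{Background}
\label{sect:background}

The definitions are recalled here, and the module axioms are put in the form used below.

\subsection{Right modules}

A (right) \emph{Leibniz algebra} is a vector space $\g$ with a bilinear product such that $x(yz)=(xy)z-(xz)y$. Its quotient by the span of the squares is the Lie algebra $\glie$. A right $\glie$-module is the same thing as a vector space $N$ with a bilinear map $N\times\g\to N$ satisfying
\begin{equation}
\label{eq:right}
n(xy)=(nx)y-(ny)x,
\end{equation}
since this relation forces squares to act by zero. In particular, $\g$ itself is a right $\glie$-module, denoted $\g\res$. Morphisms of right $\glie$-modules will be called \emph{equivariant} maps.

The spaces $N\otimes\g\res$ and $\Hom_\kk(\g\res,N)$ carry the usual actions
\[
(n\otimes x)y=ny\otimes x+n\otimes xy,
\qquad
(\varphi y)(x)=\varphi(x)y-\varphi(xy).
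\]
For these, a linear map $Q\otimes\g\res\to N$ is equivariant if and only if the corresponding map $Q\to\Hom_\kk(\g\res,N)$ is. Thus evaluation $\Hom_\kk(\g\res,N)\otimes\g\res\to N$ is equivariant. So is the action map $N\otimes\g\res\to N$, by \eqref{eq:right}.

\subsection{Modules over a Leibniz algebra}

\begin{defn}
\cite{LP93}
A \emph{$\g$-module} $M$ is a right $\glie$-module $M\res$ together with a bilinear left action $\g\times M\to M$ such that
\[
x(my)=(xm)y-(xy)m,
\qquad
x(ym)=(xy)m-(xm)y.
\]
Morphisms are the equivariant maps that commute with the left actions.
\end{defn}

Keeping the first relation, and replacing the second by the sum of the two, gives the equivalent axioms:
\begin{enumerate}
\item[(A)] the map $M\res\otimes\g\res\to M\res$, $m\otimes x\mapsto xm$, is equivariant;
\item[(B)] $x(ym+my)=0$ for all $x,y\in\g$ and $m\in M$.
\end{enumerate}
Axiom (B) is the relation $(ZD)$ of \cite{LP93}.

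On any right $\glie$-module $N$, both axioms hold for the left action $xn=-nx$ and for the left action $xn=0$. This defines $N\sym$ and $N\asym$. The functors $(-)\res$, $(-)\sym$ and $(-)\asym$ are exact, and
\begin{equation}
\label{eq:sections}
(-)\res\circ(-)\sym=\id=(-)\res\circ(-)\asym.
\end{equation}

\section{The extensions as adjoint functors}
\label{sect:adjoints}

This section constructs \eqref{eq:El} and \eqref{eq:Er} simultaneously and proves their universal properties.

Let $P$, $Q$ be right $\glie$-modules and let $\beta:Q\otimes\g\res\to P$ be equivariant. Write $\E(\beta)$ for the right $\glie$-module $P\oplus Q$ equipped with the left action
\[
x(p,q)=(\beta(q\otimes x),\,-qx).
\]
Axiom (A) holds because $\beta$ and the action map of $Q$ are equivariant. Axiom (B) holds because $y(p,q)+(p,q)y$ lies in $P\oplus 0$, on which the left action vanishes. Hence $\E(\beta)$ is a $\g$-module, with submodule $P\asym$ and quotient $Q\sym$.

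\begin{defn}
(Cf. \cite[(1.1)]{LP96} and \cite[Proposition 7.1]{P}.)
For a right $\glie$-module $N$, let
\[
\E_l(N)=(N\otimes\g\res)\oplus N,
\qquad
\E_r(N)=N\oplus\Hom_\kk(\g\res,N)
\]
be the $\g$-modules $\E(\beta)$ obtained by taking $\beta$ to be, respectively, the identity of $N\otimes\g\res$ and the evaluation map.
\end{defn}

These modules fit into the natural short exact sequences \eqref{eq:El} and \eqref{eq:Er}, whose classes are $[\E_l(N)]$ and $[\E_r(N)]$. The functors $\E_l$ and $\E_r$ are exact, since $\kk$ is a field. Let $\eta:N\to\E_l(N)\res$ be the inclusion of the summand $N$, and let $\varepsilon:\E_r(N)\res\to N$ be the projection onto the summand $N$. Then
\begin{equation}
\label{eq:units}
\pi\res\circ\eta=\id_N=\varepsilon\circ\iota\res.
\end{equation}

\begin{thm}
\label{thm:adj}
For a $\g$-module $M$ and a right $\glie$-module $N$, the following natural maps are bijective:
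\begin{enumerate}
\item
$\Hom_\Leib(\E_l(N),M)\to\Hom_\Lie(N,M\res)$, \ $h\mapsto h\res\circ\eta$;
\item
$\Hom_\Leib(M,\E_r(N))\to\Hom_\Lie(M\res,N)$, \ $h\mapsto \varepsilon\circ h\res$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) An equivariant map $\E_l(N)\to M$ has the form $(p,n)\mapsto u(p)+f(n)$, with $u:N\otimes\g\res\to M\res$ and $f:N\to M\res$ equivariant. Since $x(p,n)=(n\otimes x,-nx)$, it commutes with the left actions if and only if
\[
u(n\otimes x)=xf(n)+f(n)x
\qquad\text{and}\qquad
x\,u(p)=0
\]
for all $n$, $x$ and $p$. Given $f$, the first equation defines a unique linear map $u$. This map is equivariant, by (A) and the equivariance of the right action. The second equation then holds by (B).

(2) An equivariant map $M\to\E_r(N)$ has the form $m\mapsto(f(m),v(m))$, with $f:M\res\to N$ and $v:M\res\to\Hom_\kk(\g\res,N)$ equivariant. Since $x(n,\varphi)=(\varphi(x),-\varphi x)$, it commutes with the left actions if and only if
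\[
v(m)(x)=f(xm)
\qquad\text{and}\qquad
v(xm+mx)=0
\]
for all $m$ and $x$. Given $f$, the first equation defines a unique linear map $v$, which is equivariant by (A). The second equation then holds, because $v(xm+mx)(y)=f(y(xm+mx))=0$ by (B).
\end{proof}

\section{The splitting of $\Ext$}
\label{sect:ext}

The precise form of Theorem \ref{THM:ext} is as follows.

\begin{thm}
\label{thm:ext}
For right $\glie$-modules $N_1$, $N_2$ and $i\geq 0$, the following maps are natural isomorphisms:
\begin{enumerate}
\item
the map $(\zeta,\theta)\mapsto\zeta\sym+\theta\circ[\E_l(N_1)]$,
\[
\Ext^i_\Lie(N_1,N_2)\oplus\Ext^{i-1}_\Leib((N_1\otimes\g\res)\asym,N_2\sym)
\longrightarrow\Ext^i_\Leib(N_1\sym,N_2\sym);
\]
\item
the map $(\zeta,\theta)\mapsto\zeta\asym+[\E_r(N_2)]\circ\theta$,
\[
\Ext^i_\Lie(N_1,N_2)\oplus\Ext^{i-1}_\Leib(N_1\asym,\Hom_\kk(\g\res,N_2)\sym)
\longrightarrow\Ext^i_\Leib(N_1\asym,N_2\asym).
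\]
\end{enumerate}
\end{thm}

The passage from Hom to Ext uses a well-known form of the Eckmann--Shapiro lemma (see, for instance, \cite[Lemma 5.1]{HJ}). The usual proof is included for completeness.

\begin{lem}
\label{lem:shapiro}
Let $F$ and $G$ be exact functors between abelian categories, with $F$ left adjoint to $G$. Write $\eta$ for the unit and $\varepsilon$ for the counit. Then $\xi\mapsto G\xi\circ\eta_X$ and $\zeta\mapsto\varepsilon_Y\circ F\zeta$ are mutually inverse isomorphisms between $\Ext^i(FX,Y)$ and $\Ext^i(X,GY)$.
\end{lem}

\begin{proof}
For $i=0$ this is the adjunction. For $i>0$, applying $\varepsilon$ or $\eta$ termwise to an extension gives a morphism of extensions. Facts (i) and (ii) of Section \ref{subsect:conv} and the triangle identities therefore give
\[
\varepsilon_Y\circ FG\xi\circ F\eta_X=\xi\circ\varepsilon_{FX}\circ F\eta_X=\xi,
\qquad
G\varepsilon_Y\circ GF\zeta\circ\eta_X=G\varepsilon_Y\circ\eta_{GY}\circ\zeta=\zeta.
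\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:les}
For a $\g$-module $M$ and a right $\glie$-module $N$, there are long exact sequences
\begin{gather*}
\cdots\to\Ext^{i-1}_\Leib((N\otimes\g\res)\asym,M)
\xrightarrow{-\circ[\E_l(N)]}\Ext^i_\Leib(N\sym,M)
\xrightarrow{(-)\res}\Ext^i_\Lie(N,M\res)\to\cdots,
\\
\cdots\to\Ext^{i-1}_\Leib(M,\Hom_\kk(\g\res,N)\sym)
\xrightarrow{[\E_r(N)]\circ-}\Ext^i_\Leib(M,N\asym)
\xrightarrow{(-)\res}\Ext^i_\Lie(M\res,N)\to\cdots.
\end{gather*}
\end{prop}

\begin{proof}
Apply $\Ext^*_\Leib(-,M)$ to \eqref{eq:El} and $\Ext^*_\Leib(M,-)$ to \eqref{eq:Er}. Theorem \ref{thm:adj} and Lemma \ref{lem:shapiro} provide isomorphisms
\[
\Ext^i_\Leib(\E_l(N),M)\cong\Ext^i_\Lie(N,M\res),
\qquad
\Ext^i_\Leib(M,\E_r(N))\cong\Ext^i_\Lie(M\res,N).
\]
Under these, the maps induced by $\pi$ and $\iota$ send a class $\xi$ to $(\xi\circ\pi)\res\circ\eta$ and $\varepsilon\circ(\iota\circ\xi)\res$ respectively. In both cases the result is $\xi\res$, by \eqref{eq:units}.
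\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Take $N=N_1$ and $M=N_2\sym$ in the first sequence of Proposition \ref{prop:les}. By \eqref{eq:sections}, the map $(-)\res$ has the section $\zeta\mapsto\zeta\sym$ in every degree. The sequence therefore breaks into split short exact sequences, which gives (1). For (2), take $N=N_2$ and $M=N_1\asym$ in the second sequence, and use the section $\zeta\mapsto\zeta\asym$. Both isomorphisms are natural in $N_1$ and $N_2$, because \eqref{eq:El} and \eqref{eq:Er} are natural in $N$.
\end{proof}

\begin{rem}
The isomorphisms are also compatible with restriction along a morphism $\g\to\g'$. Indeed, for a right $\g'_{\mathrm{Lie}}$-module $N$, the maps $N\otimes\g\to N\otimes\g'$ and $\Hom_\kk(\g',N)\to\Hom_\kk(\g,N)$, together with $\id_N$, define morphisms between the corresponding extensions.
\end{rem}

\begin{rem}
For $N=U(\glie)$, the first sequence of Proposition \ref{prop:les} occurs in the proof of \cite[Proposition 2.2]{MW}, which follows \cite{LP96}. A related distinguished triangle is obtained from explicit resolutions in \cite[Remark 6.6]{P}.
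\end{rem}

\subsection{Examples}

The following illustrate the theorem and its proof; they are not used elsewhere.

\begin{exam}
Suppose that $\g$ is finite-dimensional. Then all the functors above preserve finite-dimensional modules. Since the proof uses no projective or injective objects, Theorem \ref{thm:ext} also holds for Yoneda Ext computed within the categories of finite-dimensional modules.
\end{exam}

\begin{exam}
Leibniz cohomology satisfies $HL^*(\g;M)\cong\Ext^*_\Leib(U(\glie)\asym,M)$, by \cite[Theorem 3.4]{LP93}. As observed in \cite{P}, the case $N_1=U(\glie)$ of Theorem \ref{thm:ext}(2) therefore gives
\[
HL^i(\g;N\asym)\cong HL^{i-1}(\g;\Hom_\kk(\g\res,N)\sym)
\qquad (i>0),
\]
as in \cite[Lemma 1.4(b)]{FW}. The proof of that lemma is an ingredient in \cite{P}, whereas here the lemma is obtained independently.
\end{exam}

\section{The analogue for $\Tor$}
\label{sect:tor}

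The statement for Tor requires the enveloping algebra $UL=UL(\g)$ of \cite{LP93}, but only its definition. It is the unital associative algebra generated by symbols $l_x$ and $r_x$, linear in $x\in\g$, subject to
\[
r_{xy}=[r_x,r_y],\qquad l_{xy}=[l_x,r_y],\qquad (r_x+l_x)l_y=0.
\]
On setting $mr_x=mx$ and $ml_x=xm$, these relations become \eqref{eq:right}, (A) and (B). Thus right $UL$-modules are the same as $\g$-modules.

Write $U=U(\glie)$, and write $\overline{x}$ for the image of $x$ in $\glie$. There are algebra maps $s_0:U\to UL$ and $d_0,d_1:UL\to U$ given by
\[
s_0(\overline{x})=r_x,\qquad d_0(r_x)=d_1(r_x)=\overline{x},\qquad d_0(l_x)=0,\qquad d_1(l_x)=-\overline{x}.
\]
Restriction of right modules along $s_0$, $d_0$ and $d_1$ gives $(-)\res$, $(-)\asym$ and $(-)\sym$ respectively. For a left $U$-module $N$, let ${}^{d_1}N$ denote its restriction along $d_1$.

\begin{thm}
\label{thm:tor}
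(Cf. \cite[Theorem 2]{P}.)
Let $M$ be a right and $N$ a left $\glie$-module. The change of rings map $c$ along $d_1$ and the cap product $\partial$ with $[\E_l(M)]$ define a natural isomorphism
\[
(c,\partial):\Tor^{UL}_i(M\sym,{}^{d_1}N)\xrightarrow{\ \cong\ }
\Tor^U_i(M,N)\oplus\Tor^{UL}_{i-1}((M\otimes\g\res)\asym,{}^{d_1}N).
\]
\end{thm}

\begin{proof}
Both $\E_l$ and induction along $s_0$ are left adjoint to $(-)\res$. Hence, for every right $U$-module $Q$, the map $q\otimes a\mapsto\eta(q)a$ is an isomorphism $Q\otimes_U UL\cong\E_l(Q)$. As $d_1s_0=\id$, it follows that $q\otimes n\mapsto\eta(q)\otimes n$ is an isomorphism $Q\otimes_U N\cong\E_l(Q)\otimes_{UL}{}^{d_1}N$. By \eqref{eq:units}, its inverse is
\begin{equation}
\label{eq:tensor}
\pi\otimes\id:\ \E_l(Q)\otimes_{UL}{}^{d_1}N\longrightarrow Q\sym\otimes_{UL}{}^{d_1}N=Q\otimes_U N.
\end{equation}

Let $P_\bullet\to M$ be a projective resolution over $U$. Since $\E_l$ is exact and is an induction functor, $\E_l(P_\bullet)$ is a projective resolution of $\E_l(M)$. The composite
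\[
\Tor^{UL}_i(\E_l(M),{}^{d_1}N)\xrightarrow{\ \pi_*\ }\Tor^{UL}_i(M\sym,{}^{d_1}N)\xrightarrow{\ c\ }\Tor^U_i(M,N)
\]
is induced by any chain map $\E_l(P_\bullet)\to P_\bullet\sym$ lifting $\pi:\E_l(M)\to M\sym$. The natural transformation $\pi$ supplies such a chain map, so $c\,\pi_*$ is an isomorphism, by \eqref{eq:tensor}.

The long exact Tor sequence of \eqref{eq:El} has connecting map $\partial$. Since $\pi_*$ is injective in every degree, $\partial$ is surjective. Its kernel is the image of $\pi_*$, which $c$ maps isomorphically onto $\Tor^U_i(M,N)$. Hence $(c,\partial)$ is an isomorphism.
\end{proof}

\end{document}
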